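\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
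\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Def}[Lem]{Definition.}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Strong consistency and the law of the iterated logarithm}\\[2mm]
{\bfseries\Large for diffusions with several drift parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the MLE $\hth_t$ of $\theta\in\RR^p$ in two classes of scalar SDEs: the time inhomogeneous linear equations $\dd X_t=\theta^\top b(t)X_t\,\dd t+\sigma(t)\,\dd B_t$, and the time homogeneous equations $\dd X_t=(a_0+\theta^\top a)(X_t)\,\dd t+\sigma(X_t)\,\dd B_t$ with measurable coefficients. Nothing is assumed about growth, recurrence or explosion. Let $J_t$ be the observed information and $v_t=c^\top J_t^{-1}c$. We prove that for every $\theta$ and $c\neq0$, almost surely on $\{v_t\to0\}$,
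\[
 \limsup\frac{|c^\top(\hth_t-\theta)|}{\sqrt{2v_t\log\log(1/v_t)}}\leq1 ,
\]
and that the constant $1$ is sharp. Consequently the MLE is strongly consistent as soon as $\lmin(J_t)\to\infty$, and the Lai--Wei condition $\log\lmax(J_t)=o(\lmin(J_t))$ is not needed. On an open parameter set the MLE is strongly consistent whenever any consistent estimator exists, and an integral test decides when this happens.

We then prove a strong law for vector martingales which contains the continuous time forms of both the Lai--Robbins--Wei theorem and the Lai--Wei theorem. It applies to multidimensional linear SDEs with time dependent coefficients. Examples show the limits of these results.
\end{abstract}

\section{Introduction}

A theory of likelihood estimation for diffusions which does not rely on stationarity has been sought at least since Feigin \cite{Fei}. If the drift is linear in a parameter $\theta\in\RR^p$, the error of the maximum likelihood estimator (MLE) is
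\[
 \hth_t-\theta=J_t^{-1}M_t ,
\]
where $M$ is a continuous local martingale and $J=\langle M\rangle$ is the observed information. For $p=1$ the martingale strong law gives strong consistency as soon as $J_t\to\infty$. Barczy and Pap \cite[Theorem 3.4]{BP} used this for time inhomogeneous linear equations, for which they also obtained three types of limit laws. Mishura \cite{Mis} used it for time homogeneous scalar equations with general coefficients.

For $p\geq2$ the condition $\lmin(J_t)\to\infty$ does not imply $J_t^{-1}M_t\to0$, and there are two classical substitutes. If the regressors are deterministic, the implication is true. This is the theorem of Lai, Robbins and Wei \cite{LRW}; for continuous time see Dzhaparidze and Spreij \cite{DS}. For random regressors, Lai and Wei \cite{LW} proved it under the additional condition
\begin{equation}\label{LW}
 \log\lmax(J_t)=o(\lmin(J_t)),
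\end{equation}
and showed that $o$ cannot be replaced by $O$. For continuous time see Mel'nikov \cite{Mel} and Le Breton and Musiela \cite{LM}. A Bayesian argument removes \eqref{LW} for Lebesgue almost every $\theta$ (Sternby \cite{Ste}, Kumar \cite{Kum}), but it says nothing about a given $\theta$, and exceptional values do occur.

The obstacle remains in more recent work. The time uniform bounds of Whitehouse, Wu and Ramdas \cite{WWR} involve the largest eigenvalue and the condition number of $J_t$. Chen, Qian, Rakhlin and Zhivotovskiy \cite{CQRZ} showed that general martingales admit no nontrivial scale invariant bound when $p\geq2$. Khamaru et al.\ \cite{Kha} showed that adaptive regressors cause a loss even in estimating one coordinate. Results for particular non-ergodic models use information on the long time behavior of the process; see H\"opfner and Zeller \cite{HZ} for a null recurrent family, and Liu and Li \cite{LL} for non-divergent nonlinear autoregressions.

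The first part of this paper shows that the obstacle is absent in two large classes of diffusions: the model of Barczy and Pap with any number of parameters, and time homogeneous scalar diffusions. Each coordinate of the MLE satisfies a maximal inequality with the Gaussian exponent, uniformly over all coefficients. It also satisfies the upper law of the iterated logarithm in terms of its own variance, however fast the information on the other coordinates grows (Theorem \ref{main}). This leads to necessary and sufficient conditions for strong consistency (Theorem \ref{cons} and Corollary \ref{univ}).

In the second part we treat general continuous local martingales. Theorem \ref{general} replaces $\lmax(J_t)$ in \eqref{LW} by a quantity measuring how far $J$ is from a deterministic function. It contains both classical theorems for continuous local martingales, and applies to linear SDEs in any dimension (Corollary \ref{gauss}).

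The proofs do not estimate $M_t^\top J_t^{-1}M_t$, which can be far larger than $\lmin(J_t)$ even for deterministic $J$. Instead we show that the random vector $J_t^{-1}c$ stays close, in the random norm defined by $J_t$ and at all relevant times, to a small deterministic set. Chaining then reduces the problem to scalar martingales. We do not study limit laws, and the constants in our finite sample bounds grow quickly with $p$.

\section{Two classes of scalar SDEs}

Fix $p\in\NN$, and let $B$ be a standard Wiener process. Inequalities between symmetric matrices refer to the positive semidefinite order. The first class is
\begin{equation}\label{lin}
 \dd X_t=\theta^\top b(t)X_t\,\dd t+\sigma(t)\,\dd B_t,\qquad X_0=0,\quad t\in[0,T),
\end{equation}
where $T\in(0,\infty]$, and $b:[0,T)\to\RR^p$ and $\sigma:[0,T)\to(0,\infty)$ are continuous. Here we put $\zeta:=T$ and $\phi_t:=b(t)X_t/\sigma(t)$.

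The second class is
\begin{equation}\label{hom}
 \dd X_t=\big(a_0(X_t)+\theta^\top a(X_t)\big)\dd t+\sigma(X_t)\,\dd B_t,\qquad X_0=x_0\in E,
\end{equation}
where $E=(z_-,z_+)$ is a bounded or unbounded interval. The functions $a_0:E\to\RR$, $a:E\to\RR^p$ and $\sigma:E\to(0,\infty)$ are Borel, and $\sigma^{-2}$, $a_0\sigma^{-2}$ and $|a|^2\sigma^{-4}$ are locally integrable on $E$. There is a weak solution, unique in law, up to the exit time $\zeta$ from $E$; see \cite[Section 5.5]{KS}. Here $\phi_t:=a(X_t)/\sigma(X_t)$. The scale function $S=S_\theta$ is given by
\[
 S(x_0)=0,\qquad S'(x)=\exp\Big\{-2\int_{x_0}^x\frac{a_0+\theta^\top a}{\sigma^2}(y)\,\dd y\Big\}.
\]

In both classes let $\PP_\theta$ be the law of the path, let $(\cG_t)$ be its filtration, and set
\[
 M_t:=\int_0^t\phi_s\,\dd B_s,\qquad J_t:=\int_0^t\phi_s\phi_s^\top\dd s,\qquad t<\zeta .
\]
Choose stopping times $\tau_n\uparrow\zeta$ as follows. For \eqref{lin} they are deterministic. For \eqref{hom}, $\tau_n$ is the minimum of $n$ and the exit time from the $n$th member of a sequence of compact intervals exhausting $E$. Then $J_{\tau_n}$ is finite under every $\PP_\theta$ (for \eqref{hom}, by the occupation formula). By Girsanov's theorem the laws are equivalent on $\cG_{\tau_n}$, and the density process of $\PP_{\theta+h}$ with respect to $\PP_\theta$ is
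\begin{equation}\label{dens}
 \exp\{h^\top M_t-\tfrac12h^\top J_th\}.
\end{equation}
When $J_t$ is invertible, the MLE is therefore unique and equals $\hth_t=\theta+J_t^{-1}M_t$. For $c\in\RR^p\setminus\{0\}$ put
\[
 v_t:=c^\top J_t^{-1}c ,
\]
with $v_t:=\infty$ if $J_t$ is singular. This process is nonincreasing.

\begin{Thm}\label{main}
Consider either \eqref{lin} or \eqref{hom}, and let $c\neq0$.

{\rm(i)} For each $\delta\in(0,1)$ there is a constant $C(p,\delta)$, depending on nothing else, such that for all $\theta\in\RR^p$ and $\varrho,x>0$,
\[
 \PP_\theta\Big(\exists\,t<\zeta:\ v_t\leq\varrho,\ |c^\top(\hth_t-\theta)|>x\sqrt\varrho\Big)
 \leq C(p,\delta)\,\ee^{-(1-\delta)x^2/2}.
\]

{\rm(ii)} For every $\theta\in\RR^p$, $\PP_\theta$-almost surely on $\{\lim_{t\uparrow\zeta}v_t=0\}$,
\begin{equation}\label{LIL}
 \limsup_{t\uparrow\zeta}\frac{|c^\top(\hth_t-\theta)|}{\sqrt{2v_t\log\log(1/v_t)}}\leq1 .
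\end{equation}

{\rm(iii)} For Lebesgue almost every $\theta$, statement {\rm(ii)} holds with equality in \eqref{LIL}.
\end{Thm}

The proof is completed in Section \ref{sec_proof}. Its first step puts both classes into a common form. For a standard Wiener process $W$, let $L_t^x$ be its jointly continuous occupation density, and let $T_y$ be the hitting time of $y$.

\begin{Lem}\label{canon}
Fix $\theta$. After a continuous time change, and possibly on an extended probability space, we have $J_t=\int f(x)f(x)^\top w_t(x)\,\dd x$ with a deterministic, locally square integrable, $\RR^p$-valued function $f$, where
\begin{align*}
 &{\rm(I)}\quad M_t=\int_0^tf(s)W_s\,\dd W_s,&& w_t(x)=W_x^2\,\one_{[0,t]}(x)&&\text{for \eqref{lin}},\\
 &{\rm(II)}\quad M_t=\int_0^tf(W_s)\,\dd W_s,&& w_t(x)=L_t^x&&\text{for \eqref{hom}}.
\end{align*}
In case {\rm(I)}, time runs through a deterministic interval, which is the domain of $f$. In case {\rm(II)}, $f$ is defined on $S(E)$ and time runs until $W$ leaves $S(E)$.
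\end{Lem}

\noindent{\bf Proof.}
For \eqref{lin} let $\Phi(t):=\exp\int_0^t\theta^\top b(s)\,\dd s$ and $A(t):=\int_0^t\sigma^2\Phi^{-2}\,\dd s$. Then $X_t/\Phi(t)=W_{A(t)}$, and (I) holds with $f\circ A=b\Phi^2/\sigma^2$. For \eqref{hom} we have $S(X_t)=W_{A_t}$ with $A_t:=\int_0^t(S'\sigma)^2(X_s)\,\dd s$, and $A_\zeta$ is the exit time of $W$ from $S(E)$; see \cite[Section 5.5]{KS}. Thus (II) holds with $f\circ S=a/(\sigma^2S')$. Finally, $\int|f|^2\dd y=\int|a|^2/(\sigma^4S')\,\dd x$ over corresponding intervals.
\proofend

The time change in case (I) is, up to scaling, the one in the proof of \cite[Theorem 2.5]{BP}.

\section{A maximal inequality for local martingales}

In this section $M$ is any continuous local martingale in $\RR^p$ with $M_0=0$, $J=\langle M\rangle$, and $\cT$ is a random set of times at which $J_t$ is invertible. We write
\[
 |h|_t:=(h^\top J_th)^{1/2},\qquad |d|_t^*:=(d^\top J_t^{-1}d)^{1/2}.
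\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 |Qg|_t^*\leq(g^\top Qg)^{1/2}\qquad\text{whenever }0\leq Q\leq J_t .
\end{equation}

\begin{Def}
Let $C\geq1$, $m\in\NN$ and $N_0\geq2$. We call $(J,\cT)$ {\em $(C,m,N_0)$-regular} if for every affine subspace $\cA\subset\RR^p$ and every real $N\geq N_0$ there is a deterministic set $\cS\subset\cA\times\RR^p$ with at most $N^C$ elements such that the following holds with probability at least $1-N^{-m}$. For each $t\in\cT$ with $\min_{g\in\cA}|g|_t\leq1$, some $(g,d)\in\cS$ satisfies
\[
 |g|_t\leq N^C,\qquad |J_tg-d|_t^*\leq1/N .
\]
\end{Def}

\begin{Pro}\label{chain}
If $(J,\cT)$ is $(C,m,N_0)$-regular, there are constants $C_1=C_1(p,C)$ and $C_2=C_2(p,C,m)$ such that for all $c$, all $x>0$ and all $N\geq N_0$,
\[
 \PP\Big(\exists\,t\in\cT:\ |c|_t^*\leq1,\ |c^\top J_t^{-1}M_t|>\big(1+\tfrac1N\big)x+C_2\Big)
 \leq2N^{C_1}\ee^{-x^2/2}+4N^{-m}.
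\]
\end{Pro}

The proof rests on an induction over subspaces. For a linear subspace $V$, let $r_t(V,c)$ be the unique $r\in V$ with $h^\top J_tr=h^\top c$ for all $h\in V$. It is the $J_t$-orthogonal projection of $J_t^{-1}c$ onto $V$. In particular it is linear in $c$, and $|r_t(V,c)|_t\leq|c|_t^*$.

\begin{Lem}\label{net}
Let $(J,\cT)$ be $(C,m,N_0)$-regular. For $k\leq p$ there is $\gamma_k\geq1$, depending only on $k$ and $C$, with the following property. For every $k$-dimensional $V$, every $c$ and every $N\geq N_0$, there is a deterministic $H\subset V$ with at most $N^{\gamma_k}$ elements such that, with probability at least $1-N^{-m}$,
\[
 \min_{h\in H}|r_t(V,c)-h|_t\leq1/N\qquad\text{for all $t\in\cT$ with }|r_t(V,c)|_t\leq1 .
\]
\end{Lem}

\noindent{\bf Proof.}
If $c\perp V$, and in particular if $k=0$, take $H=\{0\}$. Otherwise put
\[
 V':=V\cap c^\perp,\quad \cA:=\{g\in V:c^\top g=1/N\},\quad N_1:=N^4,\quad D:=2N_1^C .
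\]
Let $\cS$ be the set given by regularity for $\cA$ and $N_1$. For each $(g,d)\in\cS$, let $H_d$ be the set given by the induction hypothesis for $V'$, $d/D$ and $DN_1$. All the associated events hold simultaneously, except with probability at most
\[
 N_1^{-m}+N_1^C(DN_1)^{-m}\leq N^{-m}.
\]
Let $H$ consist of $0$ and the vectors $\lambda'(g-Dh')$, where $(g,d)\in\cS$, $h'\in H_d$, and $\lambda'\in[0,N]$ is a multiple of $1/N_1$. Its size is at most $N^{\gamma_k}$ for a suitable $\gamma_k$.

Let $t\in\cT$, $r:=r_t(V,c)$ and $|r|_t\leq1$. If $|r|_t\leq1/N$, use $h=0$. Otherwise put $\lambda:=N|r|_t^2\leq N$. The element of $\cA$ of least norm is $g^*:=r/\lambda$, and $|g^*|_t=1/(N|r|_t)\leq1$. Take $(g,d)\in\cS$ as in the definition of regularity. Since $g-g^*\in V'$ and $g^*$ is $J_t$-orthogonal to $V'$,
\[
 g^*=g-r_t(V',J_tg).
\]
Moreover $|d|_t^*\leq N_1^C+1/N_1\leq D$, so some $h'\in H_d$ has $|r_t(V',d)-Dh'|_t\leq1/N_1$. It follows that $|g^*-(g-Dh')|_t\leq2/N_1$. Choosing $\lambda'$ within $1/N_1$ of $\lambda$, we get
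\[
 |r-\lambda'(g-Dh')|_t\leq(1+2N)/N^4\leq1/N .
\]
\proofend

\noindent{\bf Proof of Proposition \ref{chain}.}
For deterministic $h$ and $s,y>0$, the exponential supermartingale gives
\begin{equation}\label{expo}
 \PP\big(\exists\,t:\ |h|_t\leq s,\ |h^\top M_t|>sy\big)\leq2\ee^{-y^2/2}.
\end{equation}
Put $C_1:=\gamma_p$ and $n_j:=2^jN$ for $j\geq0$. Let $H_j$ be given by Lemma \ref{net} for $V=\RR^p$, $c$ and $n_j$. Except with probability $2N^{-m}$, for every $t\in\cT$ with $|c|_t^*\leq1$ there are $h_j\in H_j$ with $|J_t^{-1}c-h_j|_t\leq1/n_j$ for all $j$. Then
\[
 c^\top J_t^{-1}M_t=h_0^\top M_t+\sum_{j\geq0}(h_{j+1}-h_j)^\top M_t ,
\]
where $|h_0|_t\leq1+1/N$ and $|h_{j+1}-h_j|_t\leq2/n_j$.

Apply \eqref{expo} to all $h\in H_0$, with $s=1+1/N$ and $y=x$. This costs probability $2N^{C_1}\ee^{-x^2/2}$. Apply it also to all $h\in H_{j+1}-H_j$, with $s=2/n_j$ and $y_j^2=(4C_1+2m)\log n_{j+1}$. This costs $\sum_j2n_{j+1}^{-m}\leq2N^{-m}$. Finally, $\sum_j2y_j/n_j$ is bounded by a constant $C_2$, uniformly in $N\geq2$.
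\proofend

\section{Regularity of the observed information}\label{sec_proof}

We now prove regularity in cases (I) and (II). The sharp constant in Theorem \ref{main} comes from the fact that $C$ can be chosen independently of $m$. Throughout this section $f\in L^2(\RR;\RR^p)$.

The first three lemmas are deterministic. The measure in the first one is the usual leverage measure of linear regression.

\begin{Lem}\label{lev}
Let $e\geq0$ be measurable, with $Q:=\int ff^\top e\,\dd x$ finite and nonzero. There is a probability measure $\pi$, absolutely continuous with respect to $e\,\dd x$, such that for all measurable $w\geq0$ and all $\vare>0$,
\[
 \pi\{w\leq\vare e\}\leq\frac1{2p}\quad\Longrightarrow\quad\int ff^\top w\,\dd x\geq\frac\vare2\,Q .
\]
\end{Lem}

\noindent{\bf Proof.}
Let $\psi_1,\dots,\psi_k$, $k\leq p$, be an orthonormal basis of $\{h^\top f:h\in\RR^p\}$ in $L^2(e\,\dd x)$, and set $\pi(\dd x):=k^{-1}\sum_i\psi_i^2\,e\,\dd x$. We have $(h^\top f)^2\leq h^\top Qh\sum_i\psi_i^2$ almost everywhere on $\{e>0\}$. Under the hypothesis, the set $\{w\leq\vare e\}$ therefore carries at most half of $\int(h^\top f)^2e\,\dd x$. Integration over its complement gives the claim.
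\proofend

The next lemma gives one finite set which serves all measures below a given one. No lower bound on these measures is needed.

\begin{Lem}\label{vc}
Let $\nu$ be a measure on $\RR$, and let $g\in\RR^p$ satisfy $\int(g^\top f)^2\dd\nu\leq A$, where $A\geq2$. For $\eta\in(0,1/2]$ there is a set $\cC\subset\RR^p$ with at most $(A/\eta)^{C(p)}$ elements such that, for every measure $\mu\leq\nu$ and every invertible $J\geq\int ff^\top\dd\mu$,
\[
 \min_{d\in\cC}\Big|J^{-1/2}\Big(\int ff^\top g\,\dd\mu-d\Big)\Big|\leq\eta .
\]
\end{Lem}

\noindent{\bf Proof.}
Let $\bar\nu$ and $\bar\mu$ be the images of $(g^\top f)^2\nu$ and $(g^\top f)^2\mu$ under the map $f/(g^\top f)$. Then $\bar\mu\leq\bar\nu$, $\bar\nu(\RR^p)\leq A$ and $\int zz^\top\dd\bar\mu\leq J$. The vector to be approximated is $\int z\,\dd\bar\mu$. For every Borel set $F$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
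 \Big|J^{-1/2}\int_Fz\,\dd\bar\mu\Big|\leq\bar\mu(F)^{1/2}.
\end{equation}

Put $\delta:=\eta^2/9$. Consider the sets $\cE\setminus P$, where $\cE$ is an ellipsoid and $P$ is an intersection of $2p$ closed half-spaces. Their Vapnik--Chervonenkis dimension is bounded in terms of $p$. By the $\vare$-net theorem \cite{VC,HW}, there is a set $\Sigma$ of at most $C'(p)(A/\delta)^2$ points which meets every such set of $\bar\nu$-measure greater than $\delta$. Let $\cC$ consist of the linear combinations of at most $p$ points of $\Sigma$ whose coefficients are multiples of $\delta p^{-3/2}$ in $[-A,A]$. This set has the required size.

Given $\mu$ and $J$, let $\cE:=\{z:z^\top J^{-1}z\leq p/\delta\}$. Markov's inequality gives $\bar\mu(\cE^c)\leq\delta$. Among the bases $z_1,\dots,z_k$ of the span of $\Sigma\cap\cE$ drawn from $\Sigma\cap\cE$, choose one of maximal volume ($k=0$ is allowed). By Cramer's rule, $\Sigma\cap\cE$ is contained in $P:=\{\sum_i\lambda_iz_i:|\lambda_i|\leq1\}$. Hence $\bar\mu(\cE\setminus P)\leq\delta$.

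Now $\int_{\cE\cap P}z\,\dd\bar\mu=\sum_i\lambda_iz_i$ with $|\lambda_i|\leq A$. Rounding the coefficients gives a point of $\cC$, with an error of at most $p\cdot\delta p^{-3/2}\sqrt{p/\delta}=\sqrt\delta$ in the norm $|J^{-1/2}\cdot|$. By \eqref{small}, each of $\cE^c$ and $\cE\setminus P$ contributes at most $\sqrt\delta$. The total is $3\sqrt\delta=\eta$.
\proofend

We shall use the following continuity property. Suppose that $Q(u)\geq0$ is continuous and nondecreasing in each coordinate of $u$, where $u$ ranges over an interval or a rectangle. Then $\min_{g\in\cA}g^\top Q(u)g$ is continuous for every affine subspace $\cA$. It is upper semicontinuous as an infimum of continuous functions. For lower semicontinuity, let $u'\to u$. The matrix $Q(u'\wedge u)$ vanishes on the kernel of $Q(u)$ and converges to $Q(u)$, so $Q(u')\geq Q(u'\wedge u)\geq(1-o(1))Q(u)$.

For points of $\RR^2$, the relations $\leq$ and $<$ are required in both coordinates.

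\begin{Lem}\label{stair}
Let $Q^+$ and $Q^-$ be continuous nondecreasing symmetric matrix functions on $[0,R]$ which vanish at $0$. Let $\cA$ be an affine subspace, let $A>0$, and put
\[
 \varphi(x,y):=\min_{g\in\cA}g^\top(Q_x^++Q_y^-)g .
\]
There are sets $\cU\subset\{\varphi\leq100A\}$ and $\cL\subset\{\varphi\geq A\}$, each with at most $4^p+1$ points, such that every $u\in[0,R)^2$ satisfies either $u<u'$ for some $u'\in\cU$, or $u\geq u'$ for some $u'\in\cL$.
\end{Lem}

\noindent{\bf Proof.}
Start from $x_1:=0$ and define, within $[0,R]$,
\[
 y_j:=\max\{y:\varphi(x_j,y)\leq A\},\qquad x_{j+1}:=\max\{x:\varphi(x,y_j)\leq100A\}.
\]
Stop at step $j$ if $x_{j+1}=R$ or $\varphi(x_{j+1},0)>A$. The $x_j$ are nondecreasing and the $y_j$ are nonincreasing.

We claim that if step $n$ is reached, then $n\leq4^p$. For $i\leq n$, let $g_i$ be a minimizer at $(x_i,y_i)$. For $j<n$, continuity gives $\varphi(x_{j+1},y_j)=100A$. A minimizer $h_j$ at this point satisfies
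\[
 h_j^\top(Q_{x_{j+1}}^++Q_{y_j}^-)g=100A,\qquad g\in\cA .
\]
Define the linear form $\psi_j(g):=h_j^\top Q^+_{x_{j+1}}g/(100A)$. If $i>j$, then $Q^+_{x_{j+1}}\leq Q^+_{x_i}$, and the Cauchy--Schwarz inequality gives $|\psi_j(g_i)|\leq0.1$. If $i\leq j$, then $Q^-_{y_j}\leq Q^-_{y_i}$, and in the same way $|1-\psi_j(g_i)|\leq0.1$.

The $n$ vectors $(\psi_j(g_i))_{j<n}$ lie in a linear space of dimension at most $p$. In the maximum norm they have length at most $1.1$ and mutual distances at least $0.8$. Comparing volumes of balls gives $n\leq(1.5/0.4)^p\leq4^p$.

Let $n$ now be the last step, and put $\cU:=\{(x_{j+1},y_j):j\leq n\}$. Let $\cL$ consist of the points $(x_j,y_j)$ with $y_j<R$, at which $\varphi=A$, together with $(x_{n+1},0)$ if $x_{n+1}<R$. Take $(x,y)\in[0,R)^2$. If $x\geq x_{n+1}$, use $(x_{n+1},0)\in\cL$. Otherwise $x_j\leq x<x_{j+1}$ for some $j$. Use $(x_{j+1},y_j)\in\cU$ if $y<y_j$, and $(x_j,y_j)\in\cL$ if $y\geq y_j$.
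\proofend

Next we bound the probability that a Wiener process is small at several times, which need not be ordered.

\begin{Lem}\label{ball}
Let $Z$ be a standard Wiener process, and let $s_i,\ell_i>0$ satisfy
\[
 \ell_i\leq\vare d_i,\qquad d_i:=\min\big\{s_i,\ \min_{j<i}(\ell_j+|s_i-s_j|)\big\},\qquad i=1,\dots,k .
\]
Then $\PP(Z_{s_i}^2\leq\ell_i\text{ for all }i)\leq(4\ee k\vare)^{k/2}$.
\end{Lem}

\noindent{\bf Proof.}
Let $Y_i:=Z_{s_i}+\sqrt{\ell_i}\,\xi_i$, where the $\xi_i$ are standard normal and independent of each other and of $Z$. Let $V_i$ be the conditional variance of $Y_i$ given $Y_1,\dots,Y_{i-1}$. Computing the density of $(Y_i)$ at zero in two ways gives
\[
 \EE\exp\Big\{-\sum_i\frac{Z_{s_i}^2}{2\ell_i}\Big\}=\prod_i\Big(\frac{\ell_i}{V_i}\Big)^{1/2}.
\]
The probability in question is at most $\ee^{k/2}$ times this, so it suffices to prove $V_i\geq d_i/(4k)$.

Write $s=s_i$, $d=d_i$ and $\gamma_j:=(d/2-|s_j-s|)_+$. Set
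\[
 G:=2Z_s-Z_{s-d/2}-Z_{s+d/2}-\sum_{j<i}\gamma_j\xi_j/\sqrt{\ell_j}.
\]
Then $G$ is uncorrelated with $Y_j$ for $j<i$, and $\EE GY_i=d/2$. If $j<i$ and $\gamma_j>0$, then $\ell_j>d/2$, so $\gamma_j^2/\ell_j\leq d/2$. Hence $\EE G^2\leq kd$ and $V_i\geq(d/2)^2/(kd)$.
\proofend

We describe the two cases of Lemma \ref{canon} in a common notation. The {\em range} $U_t=(U_t^+,U_t^-)$ and the {\em envelope} $e_u$, for $u=(u_+,u_-)$, are
\begin{align*}
 &{\rm(I)}&&U_t=(t,0),&&e_u(x)=x\,\one_{(0,u_+)}(x),\\
 &{\rm(II)}&&U_t=\big(\max_{[0,t]}W,-\min_{[0,t]}W\big),&&e_u(x)=(u_+-x)\one_{(0,u_+)}(x)+(u_-+x)\one_{(-u_-,0)}(x).
\end{align*}
Let $\tau$ be a finite random time, and write $w:=w_\tau$ and $U:=U_\tau$. For a list $\Gamma=((y_i,\ell_i))_{i\leq k}$ with $y_i\neq0$ and $\ell_i>0$, define
\[
 F_\Gamma:=\big\{y_i\in[-U^-,U^+]\text{ and }w(y_i)\leq\ell_i\text{ for all }i\big\},
\]
\[
 e_u^\Gamma(x):=\min\big\{e_u(x),\ \min_i(\ell_i+|x-y_i|)\big\}.
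\]
Thus each point at which $w$ is known to be small lowers the envelope nearby. Let $\Gamma_i$ denote the first $i$ entries of $\Gamma$.

\begin{Lem}\label{weights}
The following statements hold in both cases, with constants depending only on $j$ and on $k$, respectively.

{\rm(a)} For $x\neq0$ and $j\in\NN$, we have $\EE[w(x)^j;\,F_\Gamma\cap\{U<u\}]\leq C_j\,e_u^\Gamma(x)^j$.

{\rm(b)} Let $\vare\leq1$, and let $u^1,\dots,u^k$ be such that $\ell_i=\vare\,e_{u^i}^{\Gamma_{i-1}}(y_i)>0$ for all $i$. Then
\[
 \PP\big(F_\Gamma\cap\{U\geq u^i\text{ for all }i\}\big)\leq C_k\,\vare^{k/4}.
\]
\end{Lem}

\noindent{\bf Proof.}
For (a) it is enough to prove the bound for each term of the minimum defining $e_u^\Gamma(x)$.

In case (I), on the event in (a), $w$ vanishes outside $(0,u_+)$. For $x$ in this interval we have both $w(x)\leq W_x^2$ and $w(x)\leq2\ell_i+2(W_x-W_{y_i})^2$. This proves (a), and (b) follows from Lemma \ref{ball} with $s_i=y_i$.

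In case (II) we use the Ray--Knight theorems \cite[Chapter XI, \S2]{RY}. The first says that, for $y>0$, $(L_{T_y}^{y-s})_{0\leq s\leq y}$ is distributed as the squared norm of a planar Wiener process started at zero. The second says that the local time at level $s$, taken when the local time at zero first exceeds $\ell$, is distributed as a squared Bessel process of dimension zero started at $\ell$ and evaluated at time $|s|$. Its $j$th moment is at most $C_j(\ell+|s|)^j$.

If $x>0$ and $U<u$, then $w(x)\leq L^x_{T_{u_+}}$. The first theorem gives the bound for the term $e_u(x)$, and $x<0$ is symmetric. On $F_\Gamma$ we have $\tau\leq\inf\{t:L_t^{y_i}>\ell_i\}$. The local time at $x$ accumulated before $T_{y_i}$ is stochastically dominated by an exponential variable with mean $2|x-y_i|$. The part accumulated afterwards is bounded by the second theorem and the strong Markov property. This proves (a).

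For (b), we may assume by symmetry that at least $k/2$ of the $y_i$ are positive, and we keep only these. Let $y:=\max_iu^i_+$. On the event in (b) we have $\tau\geq T_y$, and hence $L^{y_i}_{T_y}\leq\ell_i$. Apply Lemma \ref{ball} to one coordinate of the planar Wiener process, with $s_i:=y-y_i$. Its hypothesis holds because $s_i\geq e_{u^i}(y_i)$, and because discarding entries can only increase the minima.
\proofend

\begin{Pro}\label{reg}
In cases {\rm(I)} and {\rm(II)}, let $R>0$, and let $\cT$ be the set of times at which $U_t\in[0,R/2]^2$ and $J_t$ is invertible. Then $(J,\cT)$ is $(C,m,N_0)$-regular for every $m\in\NN$, where $C$ depends only on $p$, and $N_0$ only on $p$ and $m$.
\end{Pro}

\noindent{\bf Proof.}
Fix $\cA$ and $m$, and let $N$ be large. Let $\tau$ be the largest $t$ such that $U_t\in[0,R/2]^2$ and $\min_\cA|g|_t\leq1$. It exists by the continuity property above. Every time which has to be considered satisfies $t\leq\tau$, and therefore $w_t\leq w:=w_\tau$. Put $k:=4m+8$ and $n:=\lceil(\log N)^2\rceil$.

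{\em Step 1: a deterministic tree of envelopes.}
The nodes of the tree are lists $\Gamma$, and the root is the empty list. At a node $\Gamma$ of depth less than $k$, the matrix $\int ff^\top e_u^\Gamma\dd x$ has the form $Q^+_{u_+}+Q^-_{u_-}$. Lemma \ref{stair} with $A=4N$ gives sets $\cU_\Gamma$ and $\cL_\Gamma$.

Let $u\in\cL_\Gamma$, put $e:=e_u^\Gamma$, and take $\pi$ from Lemma \ref{lev}. The inequality $J_\tau\geq(2N)^{-1}\int ff^\top e\,\dd x$ would imply $\min_\cA|g|_\tau^2\geq2$, which is false. Hence, for every outcome,
\[
 \pi\{w\leq e/N\}>1/(2p).
\]
An independent sample of size $n$ from $\pi$ misses the set $\{w\leq e/N\}$ with probability at most $\ee^{-n/(2p)}$. By Fubini's theorem, there is a deterministic set $Y_{\Gamma,u}\subset\{e>0\}$ of at most $n$ points such that
\begin{equation}\label{miss}
 \PP\big(w(y)>e(y)/N\text{ for all }y\in Y_{\Gamma,u}\big)\leq\ee^{-n/(2p)}.
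\end{equation}
For each $u\in\cL_\Gamma$ and $y\in Y_{\Gamma,u}$, create a child of $\Gamma$, labelled $u$, by appending $(y,e_u^\Gamma(y)/N)$. The tree has depth $k$ and each node has at most $(4^p+1)n$ children. For large $N$ it has at most $N$ nodes.

{\em Step 2: one of the envelopes applies.}
Say that a node $\Gamma$ is {\em reached} if $F_\Gamma$ occurs and $U\geq u$ for every label $u$ on the path from the root to $\Gamma$. The root is always reached. By Lemma \ref{weights}(b), the probability that some node of depth $k$ is reached is at most $C_kN^{1-k/4}=O(N^{-m-1})$. The events in \eqref{miss} also have total probability $O(N^{-m-1})$. We exclude all these events.

Take a reached node $\Gamma$ of maximal depth. If $U\geq u$ for some $u\in\cL_\Gamma$, then a child of $\Gamma$ is reached, which is impossible. By Lemma \ref{stair}, the event $F_\Gamma\cap\{U<u\}$ therefore occurs for some $u\in\cU_\Gamma$.

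{\em Step 3: the set $\cS$.}
Consider any node $\Gamma$ of depth less than $k$ and any $u\in\cU_\Gamma$. Put $e:=e_u^\Gamma$, and choose a deterministic $g\in\cA$ with $\int(g^\top f)^2e\,\dd x\leq400N$. Lemma \ref{weights}(a) gives
\[
 \EE\Big[\int_{\{w>Ne\}}(g^\top f)^2w\,\dd x;\ F_\Gamma\cap\{U<u\}\Big]\leq400\,C_jN^{2-j}.
\]
(Where $e(x)=0$ and $x\neq0$, the same lemma shows that $w(x)=0$ almost surely on the event.) Take $j=m+6$. By Markov's inequality and a union bound, except with probability $O(N^{-m-1})$,
\begin{equation}\label{trunc}
 \int_{\{w>Ne\}}(g^\top f)^2w\,\dd x\leq\frac1{4N^2}
\end{equation}
for all pairs $(\Gamma,u)$ for which $F_\Gamma\cap\{U<u\}$ occurs.

Let $\cC_{\Gamma,u}$ be given by Lemma \ref{vc} for $\nu=Ne\,\dd x$, $A=400N^2$ and $\eta=1/(2N)$. Let $\cS$ be the union of the sets $\{g\}\times\cC_{\Gamma,u}$. It has at most $N^C$ elements, with $C$ depending only on $p$.

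Now take the pair found in Step 2, and any $t\in\cT$ with $t\leq\tau$. By \eqref{trunc}, $|g|_t^2\leq400N^2+1$. Split $J_tg=\int ff^\top g\,w_t\,\dd x$ according to whether $w\leq Ne$ or $w>Ne$. In the norm $|\cdot|_t^*$, the first part is within $1/(2N)$ of $\cC_{\Gamma,u}$ by Lemma \ref{vc}. The second part has norm at most $1/(2N)$ by \eqref{CS} and \eqref{trunc}.

All constants in the $O$-terms depend only on $p$ and $m$. Thus the excluded probability is at most $N^{-m}$ for $N\geq N_0(p,m)$.
\proofend

Sampling to find a violated constraint, and then adding that constraint, is also the idea behind Clarkson's algorithms for linear programming \cite{Cla}.

\smallskip
\noindent{\bf Proof of Theorem \ref{main}.}
(i) By rescaling $c$ we may take $\varrho=1$. Use Lemma \ref{canon}, and set $f$ equal to zero outside a compact subinterval of its domain containing $0$. This does not change $M$ or $J$ until that subinterval is left. Propositions \ref{chain} and \ref{reg} apply, with constants independent of the subinterval and of $R$. By monotone convergence, the bound of Proposition \ref{chain} holds for all times at which $J_t$ is invertible.

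Since $C_1$ does not depend on $m$, we may choose $m\geq C_1/\delta$. Put $N:=\exp\{\delta x^2/(2C_1)\}$. For all $x$ larger than a constant depending on $p$ and $\delta$, we have $N\geq N_0$ and $(1+1/N)x+C_2\leq(1+\delta)x$. Therefore
\[
 \PP_\theta\big(\exists\,t:\ v_t\leq1,\ |c^\top(\hth_t-\theta)|>(1+\delta)x\big)\leq6\,\ee^{-(1-\delta)x^2/2}.
\]
As $\delta$ is arbitrary, (i) follows.

(ii) Let $\lambda>1$. Apply (i) with $1-\delta=1/\lambda$, $\varrho=\lambda^{-n}$ and $x^2=2\lambda^2\log n$. The probabilities are $O(n^{-\lambda})$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
 |c^\top(\hth_t-\theta)|^2\leq2\lambda^3v_t\log n\qquad\text{whenever }\lambda^{-n-1}<v_t\leq\lambda^{-n}.
\]
Letting $\lambda\downarrow1$ gives \eqref{LIL}.

(iii) We use the Bayesian argument of \cite{Ste,Kum}. Let $D_t(\theta)$ be the density process of $\PP_\theta$ with respect to $\PP_0$. Fix $n$ such that $F:=\{J_{\tau_n}\text{ is invertible}\}$ has positive probability. Let $\mathsf Q$ be the probability measure proportional to
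\[
 \one_F\Big(\int D_{\tau_n}(h)\,\dd h\Big)^{-1}\PP_\theta(\dd\omega)\,\dd\theta .
\]
By Bayes' formula, for any stopping time $\tau$ with $\tau_n\leq\tau\leq\tau_k$ for some $k$, the $\mathsf Q$-conditional law of $\theta$ given $\cG_\tau$ is normal with mean $\hth_\tau$ and covariance $J_\tau^{-1}$. Hence $c^\top(\hth_t-\hth_{\tau_n})/\sqrt{v_{\tau_n}}$, $t\geq\tau_n$, is a continuous local martingale under $\mathsf Q$. By It\^o's formula its quadratic variation is $1-v_t/v_{\tau_n}$, so it equals $Z_{1-v_t/v_{\tau_n}}$ for a Wiener process $Z$. On $\{v_t\to0\}$, part (ii) identifies the limit of $c^\top\hth_t$, and we obtain
\[
 c^\top(\hth_t-\theta)=\sqrt{v_{\tau_n}}\,\big(Z_{1-v_t/v_{\tau_n}}-Z_1\big).
\]
The local law of the iterated logarithm for $Z$ at time $1$ gives equality in \eqref{LIL}, $\mathsf Q$-almost surely on this event. Fubini's theorem and a union over $n$ finish the proof.
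\proofend

\section{Consistency}

For \eqref{lin}, the Fisher information is
\[
 I_\theta(t):=\EE_\theta J_t=\int_0^t\frac{b(s)b(s)^\top}{\sigma(s)^2}\int_0^s\sigma(u)^2\exp\Big\{2\int_u^s\theta^\top b(r)\,\dd r\Big\}\dd u\,\dd s .
\]

\begin{Thm}\label{cons}
Consider either \eqref{lin} or \eqref{hom}. For each $\theta\in\RR^p$ the following conditions are equivalent.

{\rm(a)} $\PP_\theta$ and $\PP_{\theta'}$ are singular for all $\theta'\neq\theta$ in a neighborhood of $\theta$.

{\rm(b)} $\lmin(J_t)\to\infty$ as $t\uparrow\zeta$, $\PP_\theta$-almost surely.

{\rm(c)} In the case of \eqref{lin}: $\lmin(I_\theta(t))\to\infty$ as $t\uparrow T$.
In the case of \eqref{hom}: for every $h\neq0$, the function $h^\top a$ is not almost everywhere zero, and
\[
 \int_{x_0}^{z}\frac{(h^\top a(x))^2}{\sigma(x)^4}\,\frac{S(z)-S(x)}{S'(x)}\,\dd x=\infty
\]
for each endpoint $z\in\{z_-,z_+\}$ at which $S$ has a finite limit $S(z)$.

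Under these conditions $\hth_t\to\theta$ as $t\uparrow\zeta$, $\PP_\theta$-almost surely.
\end{Thm}

\noindent{\bf Proof.}
The last assertion follows from (b) and \eqref{LIL}, since $v_t\leq|c|^2/\lmin(J_t)$.

The laws $\PP_\theta$ and $\PP_{\theta+h}$ are singular exactly when \eqref{dens} tends to zero $\PP_\theta$-almost surely. Thus (a) is equivalent to the statement that, for each $h\neq0$, $h^\top J_th\to\infty$ almost surely. In particular (b) implies (a). Note also that a deterministic nondecreasing family of quadratic forms which diverges at every $h\neq0$ has diverging least eigenvalue, by compactness of the sphere.

Assume (a). For \eqref{lin}, taking expectations gives (c). For \eqref{hom}, clearly $h^\top a$ is not almost everywhere zero. Suppose that $y:=S(z_+)$ is finite. In the notation of Lemma \ref{canon}, the integral in (c) equals
\[
 \int_0^y(h^\top f)^2(y-x)\,\dd x=\frac12\,\EE\int_0^y(h^\top f)^2L^x_{T_y}\,\dd x .
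\]
With positive probability $W$ leaves $S(E)$ through $y$, and on that event the negative half-line contributes a finite amount to $h^\top J_th$. Hence the integral must be infinite. The left endpoint is symmetric.

Assume (c). Lemma \ref{lev} and Markov's inequality show that, if a random function $w$ satisfies $\PP(w(x)\leq\vare e(x))\leq\sqrt\vare$ wherever $e(x)>0$, then
\begin{equation}\label{lower}
 \PP\Big(\int ff^\top w\,\dd x\geq\frac\vare2\int ff^\top e\,\dd x\Big)\geq1-2p\sqrt\vare .
\end{equation}
In case (I) this applies to $w_t$ and its mean. Hence $\lmin(J_t)\to\infty$ in probability, and almost surely by monotonicity.

In case (II), put
\[
 J_y^+:=\int_0^yff^\top L^x_{T_y}\,\dd x,\qquad Q_y^+:=\int_0^yff^\top(y-x)\,\dd x,
\]
and define $J_y^-$ and $Q_y^-$ symmetrically. By the first Ray--Knight theorem, \eqref{lower} applies to both pairs. If $S(z_+)<\infty$, then (c) gives $\lmin(Q_y^+)\to\infty$ as $y\uparrow S(z_+)$. Hence $\lmin(J_y^+)\to\infty$ almost surely, and (b) holds on the event of exit through $S(z_+)$. The same is true at the left endpoint. This proves (b) unless $S(E)=\RR$. In that case (c) gives $\lmin(Q_y^++Q_y^-)\to\infty$, and we use $J_{T_y\vee T_{-y}}\geq J_y^++J_y^-$.
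\proofend

\begin{Cor}\label{univ}
Consider either \eqref{lin} or \eqref{hom}, and let $\Theta\subset\RR^p$ be open. The following statements are equivalent: some sequence of statistics converges to $\theta$ in $\PP_\theta$-probability for every $\theta\in\Theta$; condition {\rm(c)} holds for every $\theta\in\Theta$; the MLE is strongly consistent at every $\theta\in\Theta$.
\end{Cor}

\noindent{\bf Proof.}
Given two points of $\Theta$, a consistent sequence has a subsequence which converges almost surely under both laws, to different limits. This gives (a), and Theorem \ref{cons} applies. Conversely, if the MLE is strongly consistent, then $(\hth_{\tau_n})$ is a consistent sequence.
\proofend

For a fixed $h$, the integral in (c) is the known test for convergence of an integral functional; see Mijatovi\'c and Urusov \cite{MU}. Mishura \cite{Mis} applied it when $p=1$. The new point in Theorem \ref{cons} is that this condition alone gives strong consistency for every $p$.

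\begin{Rem}
If the solution of \eqref{hom} is recurrent, then (c) only asks that the components of $a$ be linearly independent. No integrability with respect to the invariant measure is required.

Condition \eqref{LW} fails in simple examples covered by the theorem. Take $\theta=0$ and $\sigma\equiv1$. In \eqref{lin} with $T=\infty$ and $b(t)=((1+t)^{-1},1)^\top$, we have $\lmin(J_t)=O(\log t)$ and $\log\lmax(J_t)\sim2\log t$. In \eqref{hom} with $E=\RR$, $a_0=0$ and $a(x)=(1,\exp x^4)^\top$, we have $\lmin(J_t)\leq t$, while $\log\lmax(J_t)$ is of order $t^2$ in probability.
\end{Rem}

\section{General regressors}

Let $M$ be a continuous local martingale in $\RR^p$ on $[0,T)$, with $T\in(0,\infty]$ and $M_0=0$. Put $J:=\langle M\rangle$ and define $v_t$ as before.

\begin{Thm}\label{general}
Let $t_0\in(0,T)$, $q>1$ and $\kappa>0$, and let $\Omega_0$ be an event. Let $I$ be a deterministic, continuous, nondecreasing symmetric matrix function with $I_0=0$ and $I_{t_0}$ invertible. Let $K:[t_0,T)\to[\ee,\infty)$ be deterministic and nondecreasing. Suppose that for all $t\in[t_0,T)$, $s\in[0,t]$, $h\in\RR^p$ and $\vare>0$,
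\begin{gather}
 \EE\big(h^\top(J_t-J_s)h\big)^q\leq K(t)\big(h^\top(I_t-I_s)h\big)^q,\label{U}\\
 \PP\big(\Omega_0\cap\{J_t\not\geq\vare I_t\}\big)\leq K(t)\,\vare^\kappa.\label{L}
\end{gather}
Then, almost surely on $\Omega_0\cap\{v_t\to0\}$,
\[
 \limsup_{t\uparrow T}\frac{(c^\top J_t^{-1}M_t)^2}{v_t\big(\log K(t)+\log\log(1/v_t)\big)}\leq C(p,q,\kappa).
\]
In particular, $J_t^{-1}M_t\to0$ almost surely on $\Omega_0\cap\{\log K(t)=o(\lmin(J_t))\}$.
\end{Thm}

\noindent{\bf Proof.}
By \eqref{L}, $J_{t_0}$ is invertible almost surely on $\Omega_0$. Fix $t_1\in[t_0,T)$. Let $\cT:=[t_0,t_1]$ on $\Omega_0$, and $\cT:=\emptyset$ elsewhere. We show that $(J,\cT)$ is $(C,1,K(t_1))$-regular with $C=C(p,q,\kappa)$. Fix $\cA$ and $N\geq K(t_1)$. Call a number {\em polynomial} if it is at most $N^{C}$ for such a constant $C$. We work on $\Omega_0$ and exclude four events, each of probability at most $1/(4N)$.

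Put $A:=2(4N^2)^{1/\kappa}$ and $\varphi(t):=\min_\cA g^\top I_tg$. If $u\in[t_0,t_1]$ and $\varphi(u)\geq A$, then \eqref{L} gives $\min_\cA|g|_u^2\geq2$ except with probability $1/(4N)$. If $\varphi(t_0)>A$, we may therefore take $\cS=\emptyset$. Otherwise let $u$ be the largest $t\leq t_1$ with $\varphi(t)\leq A$. Either $u=t_1$ or $\varphi(u)=A$. After the first exclusion, only times $t\leq u$ have to be considered.

Choose $g\in\cA$ with $g^\top I_ug\leq A$. By \eqref{U}, after a second exclusion, $|g|_u^2\leq4N^2A$.

Choose $t_0=s_0\leq\dots\leq s_n=u$ so that each increment of $g^\top Ig$ is at most $A/n$. By \eqref{U}, the probability that some increment of $g^\top Jg$ exceeds $1/(4N^2)$ is at most $nN(4N^2A/n)^q$. Since $q>1$, this is at most $1/(4N)$ for a polynomial $n$. This is the third exclusion.

By \eqref{U} we also have $\EE\tr(I_{s_i}^{-1}J_{s_i})\leq pN$. Together with \eqref{L}, this shows that after a fourth exclusion
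\[
 D^{-1}I_{s_i}\leq J_{s_i}\leq DI_{s_i},\qquad i=0,\dots,n,
\]
with a polynomial $D$.

The vector $I_{s_i}^{-1/2}J_{s_i}g$ now lies in the Euclidean ball of radius $(4N^2AD)^{1/2}$. This ball has a net of mesh $1/(2N\sqrt D)$ and of polynomial size. Let $\cS$ consist of the pairs $(g,I_{s_i}^{1/2}z)$ with $i\leq n$ and $z$ in the net. For $t\in[s_i,s_{i+1}]$, some $(g,d)\in\cS$ has $|J_{s_i}g-d|_t^*\leq1/(2N)$. By \eqref{CS}, also $|(J_t-J_{s_i})g|_t^*\leq1/(2N)$. This proves regularity.

For $j,l\in\NN$, apply Proposition \ref{chain} to $2^{l/2}c$, with $N=\ee^jl^2$ and $x^2=2(C_1+1)\log N$, and let $t_1$ increase through the set $\{K\leq\ee^j\}$. Except with probability $6\ee^{-j}l^{-2}$, on $\Omega_0$,
\[
 |c^\top J_t^{-1}M_t|\leq2^{-l/2}(2x+C_2)\qquad\text{whenever }t\geq t_0,\ K(t)\leq\ee^j,\ v_t\leq2^{-l}.
\]
Almost surely only finitely many pairs $(j,l)$ fail. Take $j=\lceil\log K(t)\rceil$ and $l=\lfloor\log_2(1/v_t)\rfloor$. On $\{v_t\to0\}$ we have $l\to\infty$, and the claim follows.
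\proofend

\begin{Rem}
If $J$ is deterministic, take $I=J$ and $K\equiv\ee$. This gives the Lai--Robbins--Wei theorem for continuous martingales.

For an arbitrary $M$, change time so that $\tr J_t=t$, stopping $M$ if the trace has a finite limit. Let $\mathrm{Id}$ be the identity matrix. Then \eqref{U} and \eqref{L} hold with $I_t=t\,\mathrm{Id}$, $\kappa=1$, $K(t)=t\vee\ee$ and $\Omega_0=\{J_{t_0}\geq\mathrm{Id}\}$. Letting $t_0\to\infty$ gives the Lai--Wei theorem under \eqref{LW}.
\end{Rem}

The next result covers SDEs in any dimension whose drift is affine in the state and in $\theta$, whose diffusion matrix is deterministic and invertible, and whose coefficients are arbitrary continuous functions of time. The initial value is deterministic or Gaussian.

\begin{Cor}\label{gauss}
Let $M_t=\int_0^t\phi_s\,\dd B_s$, where $B$ is a multidimensional Wiener process and $\phi$ is a continuous, adapted, matrix-valued Gaussian process. Suppose that $\EE\det J_{t_0}>0$, and put
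\[
 \Delta(t):=\sup_{t_0\leq s\leq t}\log^+\frac{\det\EE J_s}{\EE\det J_s}.
\]
Then, almost surely on $\{v_t\to0\}$,
\[
 (c^\top J_t^{-1}M_t)^2=O\big(v_t(\Delta(t)+\log\log(1/v_t))\big).
\]
Hence $J_t^{-1}M_t\to0$ almost surely on the event $\{1+\Delta(t)=o(\lmin(J_t))\}$.
\end{Cor}

\noindent{\bf Proof.}
Take $I_t:=\EE J_t$ and $\Omega_0:=\Omega$. Minkowski's inequality gives \eqref{U} with $q=2$ and constant $3$. The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial $P$ of degree at most $k$ in any number of Gaussian variables satisfies
\[
 \PP(|P|\leq\vare\,\EE|P|)\leq Ck\,\vare^{1/k}.
\]
Put $G:=I_t^{-1/2}J_tI_t^{-1/2}$. By approximation with Riemann sums, the inequality applies to $\det G$ with $k=2p$. We have $\EE\tr G=p$ and $\EE\det G\geq\ee^{-\Delta(t)}$. If $\lmin(G)<\vare\leq1$, then either $\tr G>\vare^{-1/(2p)}$ or $\det G\leq\sqrt\vare$. Thus \eqref{L} holds with $\kappa=1/(4p)$ and $K(t)=C(p)\ee^{\Delta(t)}$.
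\proofend

The last two remarks show that the restrictions in our results cannot simply be dropped.

\begin{Rem}
If the drift may depend arbitrarily on both time and state, then $\lmin(J_t)\to\infty$ no longer gives consistency. The following Hull--White model is a continuous time analogue of examples of Lai and Wei \cite{LW} and Phillips and Magdalinos \cite{PM}. Let
\[
 \dd X_t=(\theta_1X_t+\theta_2\ee^t)\,\dd t+\dd B_t,\qquad X_0=0,\qquad\theta=(1,0)^\top .
\]
Then $X_t=\xi\ee^t+Z_t$, where $\xi:=\int_0^\infty\ee^{-s}\dd B_s$ and $Z_t:=-\int_t^\infty\ee^{t-s}\dd B_s$. The process $Z$ is stationary Gaussian with covariance $\ee^{-|t-s|}/2$. Hence $\int_0^tZ_s^2\,\dd s\sim t/2$ and $Z_t=O(\sqrt{\log t})$ almost surely, and $\lmin(J_t)$ is of order $t$. It\^o's formula gives
\[
 \int_0^tX_s\,\dd B_s-\xi\int_0^t\ee^s\dd B_s=\frac{Z_t^2-\xi^2-t}2-\int_0^tZ_s^2\,\dd s\sim-t .
\]
The error in the first coordinate of the MLE is the ratio of this quantity to $\int_0^tZ_s^2\,\dd s$, apart from terms $O(\log t)$ in the numerator and the denominator, which come from projecting $Z$ onto $\ee^s$. So the MLE of $\theta_1=1$ converges to $-1$.

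Here $\Delta(t)=O(t)$. Thus $o$ cannot be replaced by $O$ in the consistency statements of Theorem \ref{general} and Corollary \ref{gauss}.
\end{Rem}

\begin{Rem}
Theorem \ref{general} is false for $q=1$, even if $J_t$ is always within a constant factor of $\EE J_t$. By the law of the iterated logarithm we can choose $t_1=1$ and $t_{n+1}\geq10t_n$ so that the stopping times
\[
 \rho_n:=\inf\{t\geq t_n:B_t\geq n^2\sqrt t\}\wedge(t_{n+1}/2)
\]
satisfy $\PP(\rho_n=t_{n+1}/2)\leq2^{-n}$. Let $\psi:=\sum_n\rho_n^{-1/2}\one_{(\rho_n,2\rho_n]}$ and $M_t:=(\int_0^t\psi\,\dd B,\ B_t)^\top$.

The support of $\psi$ fills at most $7/9$ of any interval $[0,t]$, so $(J_t^{12})^2\leq\frac79J_t^{11}J_t^{22}$. For $t\in[t_n,t_{n+1}]$ and $n\geq2$, both $J_t$ and $I_t:=\EE J_t$ are therefore comparable with $\operatorname{diag}(n,t)$, with absolute constants. Thus \eqref{U} with $q=1$ and \eqref{L} hold for $t\geq t_2$ with a constant $K$, and $\lmin(J_t)\to\infty$.

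At $t=2\rho_n$ we have, almost surely, $J_t^{11}=n$, $J_t^{12}\geq\sqrt{\rho_n}$, $M_t^1=o(n)$ and $B_t\geq(1-o(1))n^2\sqrt{\rho_n}$. The first coordinate of $J_t^{-1}M_t$ is
\[
 \frac{M_t^1-J_t^{12}B_t/t}{J_t^{11}-(J_t^{12})^2/t},
\]
which tends to $-\infty$ along these times.
\end{Rem}

\end{document}
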